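\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title{Tensor factorizations of finite-dimensional algebras up to derived equivalence: the failure of uniqueness}
\author{Claude}
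\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that unique tensor factorization, which holds for connected finite-dimensional complex algebras up to isomorphism, fails up to derived equivalence, even in finite global dimension. For every $n\geq2$, we construct a product of two derived irreducible algebras that is derived equivalent to a product of $n$ of them. We also give a counterexample built from four Nakayama algebras, and show that no Dynkin path algebra with at least two vertices is prime.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction.}

A basic question about any product operation is whether a product determines its irreducible factors. For tensor products of finite-dimensional algebras, Horst \cite{Horst} gave a positive answer for split commutative local algebras in characteristic zero. Sakurai \cite{Sakurai} has recently treated all split local algebras, in every characteristic. Over the complex numbers, N\"usken gave a complete answer.

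Throughout, \emph{algebra} means a non-zero finite-dimensional associative unital $\bC$-algebra. It is \emph{connected} if it has exactly one block.

\begin{thm}[\cite{Nusken}]\label{thm:Nusken}
Every connected algebra is a tensor product of tensor-indecomposable algebras different from $\bC$. The factors are unique up to order and isomorphism.
\end{thm}

This paper concerns the same question for derived categories. Write $A\sim B$ if there is a $\bC$-linear triangle equivalence $\Db(\operatorname{mod}A)\cong\Db(\operatorname{mod}B)$. This relation is compatible with tensor products \cite{Rickard}, so derived equivalence classes form a commutative monoid.

\begin{defn}
An algebra $A$ is \emph{derived irreducible} if it is not a matrix algebra $M_r(\bC)$, and $A\sim B\otimes C$ implies that $B$ or $C$ is a matrix algebra.
\end{defn}

By induction on the number of simple modules, every algebra of finite global dimension is derived equivalent to a tensor product of derived irreducible algebras (see Lemma~\ref{lemma:traces}).

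\begin{ques}\label{ques:main}
Let $A$ be a connected algebra of finite global dimension. Are its derived irreducible factors unique, up to order and derived equivalence? Is at least their number determined by $A$?
\end{ques}

Two related phenomena are known. First, derived equivalence can create factorizations. Let $T_n$ be the path algebra of the linearly oriented quiver of type $A_n$, and let $N(n,p)$ be its quotient by all paths of length $p$. Ladkani \cite{Ladkani} proved that
\begin{equation}\label{eq:Ladkani}
N(v(p-1),p)\sim T_v\otimes T_{p-1}.
\end{equation}
This splits an algebra, but does not split it in two incompatible ways. Second, uniqueness fails for varieties, by Shioda's examples of products of elliptic curves \cite{Shioda}. The derived categories in those examples do not come from finite-dimensional algebras. To our knowledge, Question~\ref{ques:main} has not been settled in the literature.

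Our main result answers both parts negatively. The number of factors cannot even be bounded in terms of the length of one factorization.

\begin{thm}[see Theorem~\ref{thm:main}]\label{thm:intro-main}
For every $n\geq2$ there is a connected algebra $\Lambda$ of finite global dimension with the following property. For each $k$ with $2\leq k\leq n$, the algebra $\Lambda$ is derived equivalent to a tensor product of exactly $k$ derived irreducible algebras.
\end{thm}

\begin{rmk}
Our algebras are endomorphism algebras of tilting objects in categories of graded matrix factorizations. These tilting objects are due to Habermann--Smith \cite{HS}, Aramaki--Takahashi \cite{AT} and Hirano--Ouchi \cite{HO}.

The closest earlier work is that of Favero--Kelly \cite{FK} and Favero--Kaplan--Kelly \cite{FKK}. They compare the categories of different invertible polynomials by variation of GIT quotients, and Proposition~\ref{prop:move} is an instance of their method. What is new here is the application to Question~\ref{ques:main}, the families of Section~\ref{subsec:families}, and the proof that their members are derived irreducible.
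\end{rmk}

\begin{rmk}
The following picture from mirror symmetry explains the construction. It is not used in any proof. The Fukaya--Seidel category of a weighted homogeneous isolated singularity should depend only on the weights, and should turn sums in disjoint variables into tensor products. The polynomials
$$
x^3+(z^5+zy^6)\qquad\text{and}\qquad z^5+(x^3+xy^5)
$$
both have weights $\frac13,\frac2{15},\frac15$ in $x,y,z$, but they split differently. The variable $y$ cannot stand alone, and it can be attached to either $x$ or $z$. In terms of \eqref{eq:Ladkani}, it behaves like a factor $T_v$ with $v=\frac{13}2$.
\end{rmk}

We prove Theorem~\ref{thm:intro-main} in Section~\ref{sec:proof}. We first show that reattaching a variable preserves the category of matrix factorizations. We then build two long chains of variables that can be taken apart together, although neither can be taken apart alone. To exclude \emph{all} factorizations of a single chain, we use congruences for the traces of powers of the Serre functor.

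The same method gives small examples. Say that $A$ \emph{divides} $B$ if $B\sim A\otimes C$ for some algebra $C$. An algebra other than a matrix algebra is \emph{prime} if it divides a tensor product only when it divides one of the factors.

\begin{thm}[see Theorem~\ref{thm:small} and Corollary~\ref{cor:Dynkin}]\label{thm:intro-small}
There is a derived equivalence
$$
T_2\otimes N(26,5)\sim T_4\otimes N(13,3),
$$
in which all four factors are derived irreducible. Moreover, the path algebra of a Dynkin quiver with at least two vertices is never prime.
\end{thm}

\begin{rmk}
The following questions are not settled here.
\begin{enumerate}[label=(\roman*)]
\item Does $A\otimes C\sim B\otimes C$ imply $A\sim B$? Our examples do not contradict this.
\item The products in Theorem~\ref{thm:intro-small} have $52$ simple modules. Is there a smaller connected counterexample of finite global dimension?
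\item Which algebras of finite global dimension are prime?
\end{enumerate}
\end{rmk}

\section{Preliminaries.}

Section~\ref{subsec:traces} introduces the numerical invariants that obstruct factorizations. Section~\ref{subsec:MF} states the results on matrix factorizations that we quote, and Section~\ref{subsec:graphs} defines our algebras.

\subsection{Traces of the Serre functor.}\label{subsec:traces}

Let $A$ have finite global dimension. The group $K_0(A)$ is free, and its rank $\rk A$ is the number of simple modules. The Euler form $\chi$ is unimodular, so there is a unique automorphism $S_A$ of $K_0(A)$ with
$$
\chi(x,y)=\chi(y,S_Ax)\qquad\text{for all }x,y.
$$
It is induced by the Serre functor. The integers
$$
\tau_A(k)=\tr(S_A^k),\qquad k\geq1,
$$
are derived invariants.

\begin{lemma}\label{lemma:traces}
Let $A$ have finite global dimension, and suppose that $A\sim B\otimes C$. Then $B$ and $C$ have finite global dimension, and the following hold.
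\begin{enumerate}[label=(\roman*)]
\item We have $\rk A=\rk B\cdot\rk C$ and $\tau_A(k)=\tau_B(k)\tau_C(k)$. The algebra $A$ is connected if and only if $B$ and $C$ are.
\item The map $S_A^d$ is scalar if and only if $S_B^d$ and $S_C^d$ are. In that case $|\tau_B(d)|=\rk B$.
\item For every prime number $\ell$, we have $\tau_B(k\ell)\equiv\tau_B(k)\pmod\ell$.
\item We have $\rk B=1$ if and only if $B$ is a matrix algebra.
\end{enumerate}
\end{lemma}

\begin{proof}
Finiteness of global dimension is a derived invariant, and global dimension is additive under tensor products over $\bC$.

The Cartan matrix of $B\otimes C$ is the Kronecker product of those of $B$ and $C$. Hence $S_A$ is conjugate to $S_B\otimes S_C$. The centre is a derived invariant, and $Z(B\otimes C)=Z(B)\otimes Z(C)$. This proves (i).

A Kronecker product of invertible matrices is scalar exactly when both matrices are. A scalar automorphism of a lattice is $\pm\id$. This proves (ii).

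For (iii), every integer matrix $M$ satisfies $\tr(M^\ell)\equiv(\tr M)^\ell\equiv\tr M$ modulo $\ell$, as one sees from its eigenvalues over $\overline{\mathbb F}_\ell$. Take $M=S_B^k$.

If $\rk B=1$, the unimodular Cartan matrix of $B$ is $(1)$, so its basic algebra is $\bC$. The converse is clear.
\end{proof}

\begin{lemma}\label{lemma:criterion}
Let $A$ have finite global dimension, and let $d>1$ be odd and squarefree. Suppose that $S_A^d$ is scalar, that $\tau_A(e)=1$ for every divisor $e\neq d$ of $d$, and that $1<\rk A<(d-1)^2$. Then $A$ is derived irreducible.
\end{lemma}

\begin{proof}
Suppose that $A\sim B\otimes C$. Then $\tau_B(e)=\pm1$ for all divisors $e\neq d$. Since $1$ and $-1$ are not congruent modulo an odd prime, Lemma~\ref{lemma:traces}(iii) shows that all these values equal $\tau_B(1)$. Applying it again gives $\tau_B(d)\equiv\tau_B(1)$ modulo each prime factor of $d$. Thus $\rk B\equiv\pm1\pmod d$, and likewise for $C$. If both ranks exceeded $1$, their product would be at least $(d-1)^2$.
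\end{proof}

\subsection{Graded matrix factorizations.}\label{subsec:MF}

For a non-constant polynomial $W$ on $\bC^n$, let $\Gamma_W\subseteq(\bC^\times)^n$ be the group of diagonal matrices that multiply $W$ by a scalar. This scalar defines a character $\psi$ of $\Gamma_W$. For a $\Gamma_W$-invariant open subset $U\subseteq\bC^n$, let $\MF(U,W)$ be the idempotent completion of the derived category of $\Gamma_W$-equivariant coherent factorizations of $W$ on $U$ \cite{BFK}. It depends only on the stack $[U/\Gamma_W]$, the line bundle given by $\psi$, and its section $W$.

We abbreviate $\MF(\bC^n,W)$ to $\MF(W)$. This is the category of \emph{maximally graded} matrix factorizations.

We use two standard results. The first is the balanced case of the wall-crossing theorem of Ballard--Favero--Katzarkov \cite{BFK}; see also \cite{Segal,HL}. The second is the equivariant form of Orlov's locality theorem \cite{Orlov}. Both are used in this setting in \cite{FK,FKK}.

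\begin{thm}\label{thm:windows}
With the notation above:
\begin{enumerate}[label=(\roman*)]
\item Let $\lambda\colon\bC^\times\to\ker\psi$ be a non-trivial one-parameter subgroup, with weights $c_1,\ldots,c_n$ satisfying $\sum c_s=0$. Let $U_\pm$ be the set of points at which some coordinate with $\pm c_s>0$ is non-zero. Then $\MF(U_+,W)\cong\MF(U_-,W)$.
\item Let $U'\subseteq U$ be invariant open subsets such that $U'$ contains all critical points of $W|_U$. Then restriction is an equivalence $\MF(U,W)\cong\MF(U',W)$.
\end{enumerate}
\end{thm}

An object $E$ is \emph{tilting} if it split-generates the category and $\Hom(E,E[k])=0$ for $k\neq0$. In that case $\MF(W)$ is equivalent to the category of perfect complexes over $\operatorname{End}(E)$ \cite{Keller}. If $W$ has an isolated critical point at the origin, then $\MF(W)$ is split-generated by the twists of the residue field by characters of $\Gamma_W$ \cite{BFKII}.

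We also need the following form of the K\"unneth formula of \cite{BFKII}.

\begin{thm}\label{thm:Kunneth}
Let $w_1,w_2$ be weighted homogeneous polynomials in disjoint variables, with positive weights and isolated critical points at the origin. If $E_i\in\MF(w_i)$ is tilting for $i=1,2$, then $E_1\boxtimes E_2\in\MF(w_1+w_2)$ is tilting, with endomorphism algebra $\operatorname{End}(E_1)\otimes\operatorname{End}(E_2)$.
\end{thm}

Indeed, with maximal gradings, the morphism complex between two external products is the tensor product over $\bC$ of the morphism complexes. Generation follows because every twist of the residue field for $w_1+w_2$ is an external product of such twists for $w_1$ and $w_2$.

\subsection{Chains and loops.}\label{subsec:graphs}

We index invertible polynomials by the weights of their transposes.

\begin{defn}\label{defn:graph}
A \emph{weighted graph} consists of a finite set $I$, rational numbers $0<q_i<\frac12$ for $i\in I$, and a map $\kappa\colon I\to I$, such that:
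\begin{enumerate}[label=(\alph*)]
\item each number $a_i=(1-q_{\kappa(i)})/q_i$ is an integer;
\item for each $j\in I$, there is at most one $i\neq j$ with $\kappa(i)=j$.
\end{enumerate}
Its \emph{polynomial} is
$$
w=\sum_{j\in I}x_j^{a_j}\prod_{\kappa(i)=j}x_i.
$$
\end{defn}

We think of $\kappa$ as drawing an arrow from $i$ to $\kappa(i)$. The bound on the weights gives $a_i\geq2$. We will need two kinds of connected graphs.
\begin{itemize}
\item A \emph{chain} $\bq=(q_0,\ldots,q_m)$, with $m\geq0$, has $\kappa(0)=0$ and $\kappa(i)=i-1$ for $i>0$. Condition (a) says that $1/q_0$ and all $(1-q_{i-1})/q_i$ are integers. The polynomial is
$$
x_0^{1/q_0}x_1+x_1^{a_1}x_2+\cdots+x_m^{a_m},
$$
which means $x_0^{1/q_0}$ when $m=0$.
\item A \emph{loop} $(q,q')$ has two vertices, exchanged by $\kappa$. Condition (a) says that $a=(1-q')/q$ and $a'=(1-q)/q'$ are integers. The polynomial is $x^ay+y^{a'}x$.
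\end{itemize}
These polynomials are weighted homogeneous, with isolated critical points.

\begin{thm}[\cite{HO} for chains, \cite{HS} for loops]\label{thm:tilting}
Let $w$ be the polynomial of a chain or a loop as above. Then $\MF(w)$ has a full strong exceptional collection. Its length is the Milnor number of the transposed polynomial, which is $\prod_i(1/q_i-1)$.
\end{thm}

Fix such a collection. We denote the endomorphism algebra of its direct sum by $A(\bq)$ for a chain, and by $L(q,q')$ for a loop. These algebras have finite global dimension, and rank $\prod_i(1/q_i-1)>1$.

By Theorem~\ref{thm:Kunneth}, if $w$ is the polynomial of a disjoint union of chains and loops, then $\MF(w)$ is the bounded derived category of the tensor product of the corresponding algebras.

For a weight $q$ and an integer $k\geq1$, put
$$
\theta_q(k)=\begin{cases}1-1/q&\text{if }kq\in\bZ,\\ 1&\text{otherwise.}\end{cases}
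$$
The shortest chains are described by the next proposition, which is proved in Appendix~\ref{app}.

\begin{prop}\label{prop:short}
Let $p\geq3$ and $a\geq2$ be integers, let $q=\frac{p-1}{ap}$, and let $k\geq1$ be odd.
\begin{enumerate}[label=(\roman*)]
\item We have $A(\frac1p)\sim T_{p-1}$. For this algebra $\tau(k)=\theta_{1/p}(k)$, and $S^k$ is scalar when $p\mid k$.
\item We have $A(\frac1p,q)\sim N(ap-p+1,p)$. For this algebra $\tau(k)=\theta_{1/p}(k)\theta_q(k)$, and $S^k$ is scalar when $kq\in\bZ$.
\end{enumerate}
\end{prop}

By Lemma~\ref{lemma:criterion}, it follows that $T_{p-1}$ is derived irreducible for every odd prime $p$.

\section{Proof of Theorem~\ref{thm:intro-main}.}\label{sec:proof}

The derived equivalences are constructed in Section~\ref{subsec:move}. We choose the weights in Section~\ref{subsec:families}, and prove irreducibility in Section~\ref{subsec:irreducible}.

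\subsection{Moving an arrow.}\label{subsec:move}

\begin{prop}\label{prop:move}
Let $(I,q,\kappa_+)$ and $(I,q,\kappa_-)$ be weighted graphs with the same weights, and let $w_\pm$ be their polynomials. Suppose that $\kappa_+$ and $\kappa_-$ differ at exactly one vertex $i$, and that neither fixes $i$. Then $\MF(w_+)\cong\MF(w_-)$.
\end{prop}

\begin{proof}
Following \cite{FK,FKK}, we realize $w_+$ and $w_-$ as two charts of one polynomial. Put $j_\pm=\kappa_\pm(i)$ and $a_\pm=(1-q_{j_\pm})/q_i$. For $k\neq i$, the vertex $\kappa(k)$ and the integer $a_k$ are the same in both graphs. Replace the variable $x_i$ by two variables $u,v$, and set
$$
n_j=\prod_{k\neq i,\ \kappa(k)=j}x_k.
$$
Let $W=\sum_{j\in I}M_j$, where
$$
M_i=u^{a_+}v^{a_-}n_i,\qquad
M_{j_+}=u\,x_{j_+}^{a_{j_+}}n_{j_+},\qquad
M_{j_-}=v\,x_{j_-}^{a_{j_-}}n_{j_-},
$$
and $M_j=x_j^{a_j}n_j$ for all other $j$. Substituting $(u,v)=(x_i,1)$ gives $w_+$, and substituting $(u,v)=(1,x_i)$ gives $w_-$.

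\medskip\noindent\textbf{The one-parameter subgroup.}
Let $E_{js}$ be the exponent of the variable $s$ in $M_j$. Deleting the column $v$ from the matrix $E$ gives the exponent matrix $E_+$ of $w_+$. Deleting the column $u$ gives the exponent matrix $E_-$ of $w_-$. In each column of $E_\pm$, the diagonal entry is at least $2$, and the other entries are non-negative with sum at most $1$. By diagonal dominance, $\det E_\pm>0$.

Thus $E$ has rank $|I|$, and its kernel is spanned by a non-zero integer vector $c$. This vector defines a one-parameter subgroup $\lambda$ fixing $W$. By linearity of the determinant in the $i$-th column,
$$
c_u\det E_++c_v\det E_-=0.
$$
The numbers $c_u$ and $c_v$ cannot both vanish, since the remaining columns of $E$ are independent. We may therefore assume that $c_v>0>c_u$.

The definition of the exponents gives $\sum_jq_jE_{js}=1$ for every variable $s$. Hence
$$
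\sum_sc_s=\sum_jq_j(Ec)_j=0.
$$
Theorem~\ref{thm:windows}(i) now yields $\MF(U_+,W)\cong\MF(U_-,W)$.

\medskip\noindent\textbf{The critical locus.}
We claim that every critical point $P$ of $W$ lies on the $u$-axis or the $v$-axis. We have $s\,\partial_sW=\sum_jE_{js}M_j$ for each variable $s$. Since $E$ has rank $|I|$, every $M_j$ vanishes at $P$.

Let $H_i=u^{a_+}v^{a_-}$. For $j\neq i$, let $H_j$ be the highest power of $x_j$ dividing $M_j$. Condition (b) of Definition~\ref{defn:graph}, for both graphs, shows that either $M_j=H_j$, or $M_j=H_js$ for a single variable $s$ not occurring in $H_j$.

In the second case, $s$ occurs in exactly one other monomial of $W$, and there its exponent is at least $2$. If $s(P)=0$, it follows that $H_j(P)=\partial_sW(P)=0$. If $s(P)\neq0$, then $H_j(P)=0$ because $M_j(P)=0$.

So all the $H_j$ vanish at $P$. This means that $uv=0$ and $x_j=0$ for all $j\neq i$, as claimed.

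\medskip\noindent\textbf{The two charts.}
Since $c_v>0>c_u$, the set $U_+$ contains $\{v\neq0\}$ and is disjoint from the $u$-axis. By the claim and Theorem~\ref{thm:windows}(ii),
$$
\MF(U_+,W)\cong\MF(\{v\neq0\},W).
$$
Every $\Gamma_W$-orbit in $\{v\neq0\}$ meets $\{v=1\}$, because $c_v\neq0$. The subgroup preserving $\{v=1\}$ consists of the diagonal matrices that fix $v$ and scale all monomials of $w_+$ equally. This is $\Gamma_{w_+}$. Therefore
$$
[\{v\neq0\}/\Gamma_W]\cong[\bC^I/\Gamma_{w_+}],
$$
compatibly with the potentials, and $\MF(U_+,W)\cong\MF(w_+)$. The chart $\{u\neq0\}$ gives $\MF(U_-,W)\cong\MF(w_-)$ in the same way.
\end{proof}

We write $(\bq,q)$ for the sequence obtained by appending $q$ to $\bq$.

\begin{cor}\label{cor:moves}
Let $\bq$ and $\bq'$ be chains.
\begin{enumerate}[label=(\roman*)]
\item If $(\bq,q)$ and $(\bq',q)$ are chains, then
$$
A(\bq,q)\otimes A(\bq')\sim A(\bq)\otimes A(\bq',q).
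$$
\item If $(\bq,q)$ and $(\bq',q')$ are chains and $(q,q')$ is a loop, then
$$
A(\bq,q)\otimes A(\bq',q')\sim A(\bq)\otimes A(\bq')\otimes L(q,q').
$$
\end{enumerate}
\end{cor}

\begin{proof}
In each case, start with the disjoint union of the two chains on the left. Let $i$ and $i'$ be their last vertices.

For (i), redirect the arrow leaving $i$ so that it points to $i'$, and apply Proposition~\ref{prop:move}.

For (ii), the same move gives the union of the chains $\bq$ and $(\bq',q',q)$. No arrow points to $i$, so we can then redirect the arrow leaving $i'$ to $i$. The result is the union of $\bq$, $\bq'$ and the loop $(q,q')$. The loop conditions give the integrality needed for both moves.
\end{proof}

\subsection{Two interlaced chains.}\label{subsec:families}

We choose primes $\ell_0,\ell_1,\ldots$ recursively, and write
$$
d_j=\ell_0\ell_1\cdots\ell_j,\qquad D_j=d_0d_1\cdots d_j.
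$$
Take $\ell_0=7$. By Dirichlet's theorem, we can arrange that
\begin{equation}\label{eq:primes}
\ell_1\equiv5\pmod 6,\qquad \ell_j\equiv1\pmod 6\ \ (j\geq2),\qquad \ell_j>4D_{j-1}^2\ \ (j\geq1).
\end{equation}
Each $d_j$ is squarefree and prime to $6$, and $d_j\equiv5\pmod6$ for $j\geq1$.

Put $q_0=q_0'=\frac17$. For $j\geq1$, put
$$
(q_j,q_j')=\begin{cases}(2/d_j,\ 3/d_j)&\text{if $j$ is odd,}\\ (3/d_j,\ 2/d_j)&\text{if $j$ is even.}\end{cases}
$$

\begin{lemma}
For $j\geq1$, the pair $(q_j,q_j')$ is a loop, and $(\frac17,q_j)$ and $(\frac17,q_j')$ are chains. For $m\geq0$, the sequences $(q_0,\ldots,q_m)$ and $(q_0',\ldots,q_m')$ are chains.
\end{lemma}

\begin{proof}
For $j\geq1$, the numbers $(d_j-3)/2$ and $(d_j-2)/3$ are integers. They are the exponents of the loop. Multiplying them by $\ell_{j+1}$ gives $(1-q_j)/q_{j+1}$ and $(1-q_j')/q_{j+1}'$, in some order. Finally, $(1-\frac17)/q_j$ and $(1-\frac17)/q_j'$ are the integers $3d_j/7$ and $2d_j/7$, in some order.
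\end{proof}

We can thus define
$$
A_m=A(q_0,\ldots,q_m),\qquad A_m'=A(q_0',\ldots,q_m'),\qquad L_j=L(q_j,q_j').
$$
The following trace formulas have the same shape as those of Milnor--Orlik \cite{MO} for the monodromy of a weighted homogeneous singularity. We deduce them from Corollary~\ref{cor:moves}.

\begin{lemma}\label{lemma:family-traces}
The algebras $A_m$, $A_m'$ and $L_j$ are connected. For odd $k\geq1$,
$$
\tau_{A_m}(k)=\prod_{i=0}^m\theta_{q_i}(k),\qquad
\tau_{A_m'}(k)=\prod_{i=0}^m\theta_{q_i'}(k),\qquad
\tau_{L_j}(k)=\theta_{q_j}(k)\theta_{q_j'}(k).
$$
For such $k$, the map $S^k$ is scalar for $A_m$ and $A_m'$ when $d_m\mid k$, and for $L_j$ when $d_j\mid k$.
\end{lemma}

\begin{proof}
We have $A_0\sim T_6$. For $m,j\geq1$, Corollary~\ref{cor:moves} gives
$$
A_m\otimes T_6\sim A_{m-1}\otimes A(\tfrac17,q_m),\qquad
L_j\otimes T_6\otimes T_6\sim A(\tfrac17,q_j)\otimes A(\tfrac17,q_j').
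$$
Apply Lemma~\ref{lemma:traces}(i),(ii) and Proposition~\ref{prop:short}, using induction on $m$ for the first equivalence. We may divide by $\tau_{T_6}(k)$, since it equals $1$ or $-6$. The argument for $A_m'$ is the same.
\end{proof}

\subsection{Irreducibility of the factors.}\label{subsec:irreducible}

\begin{prop}\label{prop:irreducible}
The algebras $A_m$ and $A_m'$ for $m\geq0$, and $L_j$ for $j\geq1$, are derived irreducible.
\end{prop}

\begin{proof}
The algebra $L_j$ has rank $(d_j-2)(d_j-3)/6$. By Lemma~\ref{lemma:family-traces}, it satisfies the hypotheses of Lemma~\ref{lemma:criterion} with $d=d_j$.

We now treat $A_m$; the proof for $A_m'$ is identical. Suppose that $A_m\sim B\otimes C$. Since $\tau_{A_m}(1)=1$, we have $\tau_B(1)=\tau_C(1)=\varepsilon$ for some $\varepsilon=\pm1$. Put $d_{-1}=1$, and define integers
$$
\beta_j=\varepsilon\,\tau_B(d_j),\qquad\gamma_j=\varepsilon\,\tau_C(d_j)\qquad(-1\leq j\leq m).
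$$
The denominator of $q_i$ is exactly $d_i$, so $d_jq_i\in\bZ$ if and only if $i\leq j$. Lemmas~\ref{lemma:traces} and~\ref{lemma:family-traces} give $\beta_{-1}=\gamma_{-1}=1$ and, for $0\leq j\leq m$,
\begin{equation}\label{eq:beta}
\beta_j\gamma_j=\prod_{i=0}^j\left(1-\frac1{q_i}\right),\qquad
\beta_j\equiv\beta_{j-1},\quad\gamma_j\equiv\gamma_{j-1}\pmod{\ell_j}.
\end{equation}
In particular, $\beta_j$ and $\gamma_j$ are non-zero, and $|\beta_j\gamma_j|\leq D_j$.

\medskip\noindent\textbf{At each step, at most one sequence changes.}
Suppose that $\beta_j\neq\beta_{j-1}$ and $\gamma_j\neq\gamma_{j-1}$. If $j=0$, the congruences give $|\beta_0|,|\gamma_0|\geq6$, which contradicts $\beta_0\gamma_0=-6$. If $j\geq1$, they give
$$
|\beta_j|,|\gamma_j|\geq\ell_j-D_{j-1}>\ell_j/2.
$$
But \eqref{eq:primes} implies
$$
|\beta_j\gamma_j|\leq D_j=D_{j-1}d_{j-1}\ell_j\leq D_{j-1}^2\ell_j<\ell_j^2/4,
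$$
which is again a contradiction.

\medskip\noindent\textbf{One sequence never changes.}
After exchanging $B$ and $C$ if necessary, we have $\beta_0=1$. Suppose that some $\beta_j$ differs from $1$, and take the least such $j$. Then $j\geq1$, and $\gamma_j=\gamma_{j-1}$ by the previous step. Dividing the product formula in \eqref{eq:beta} for $j$ by the one for $j-1$, we obtain
$$
\beta_j=1-\frac1{q_j}\in\left\{1-\frac{d_j}2,\ 1-\frac{d_j}3\right\}.
$$
This is not an integer, since $d_j$ is prime to $6$.

Hence $\beta_m=1$. The map $S_{A_m}^{d_m}$ is scalar, so Lemma~\ref{lemma:traces}(ii) gives $\rk B=|\beta_m|=1$. Thus $B$ is a matrix algebra.
\end{proof}

Theorem~\ref{thm:intro-main} is the case $m=n-2$ of the following statement.

\begin{thm}\label{thm:main}
For $m\geq0$, the algebra $\Lambda=A_m\otimes A_m'$ is connected and has finite global dimension. For every $0\leq j\leq m$,
$$
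\Lambda\sim A_j\otimes A_j'\otimes L_{j+1}\otimes\cdots\otimes L_m,
$$
and the $m-j+2$ factors on the right are derived irreducible.
\end{thm}

\begin{proof}
Both $A_m$ and $A_m'$ are connected and have finite global dimension, so the same holds for $\Lambda$. For $j\geq1$, Corollary~\ref{cor:moves}(ii) gives
$$
A_j\otimes A_j'\sim A_{j-1}\otimes A_{j-1}'\otimes L_j.
$$
The equivalences follow by descending induction on $j$. The factors are derived irreducible by Proposition~\ref{prop:irreducible}.
\end{proof}

\section{More non-unique factorizations.}

We now prove the two assertions of Theorem~\ref{thm:intro-small}.

\subsection{Products of Nakayama algebras.}

\begin{thm}\label{thm:small}
Let $p,p'\geq3$ and $a,a'\geq2$ be integers with $\frac{p-1}{ap}=\frac{p'-1}{a'p'}$. Then
$$
T_{p'-1}\otimes N(ap-p+1,p)\sim T_{p-1}\otimes N(a'p'-p'+1,p').
$$
In particular, $T_2\otimes N(26,5)\sim T_4\otimes N(13,3)$. These four factors are derived irreducible, and no two of them are derived equivalent.
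\end{thm}

\begin{proof}
The first equivalence follows from Corollary~\ref{cor:moves}(i), with $\bq=(\frac1p)$ and $\bq'=(\frac1{p'})$, and Proposition~\ref{prop:short}. For the second, take $(p,a)=(5,6)$ and $(p',a')=(3,5)$. The common weight is $\frac2{15}$.

The four ranks are distinct. The algebras $T_2$ and $T_4$ are derived irreducible by Lemma~\ref{lemma:criterion}, and so is $N(13,3)$ because its rank is prime.

A non-trivial factorization of $N(26,5)$ would have a factor $B$ of rank $13$. For $N(26,5)$, we have $\tau(3)=1$ and $S^{15}$ is scalar. Hence $\tau_B(3)=\pm1$ and $\tau_B(15)=\pm13$. These numbers are not congruent modulo $5$, contradicting Lemma~\ref{lemma:traces}(iii).
\end{proof}

\subsection{Dynkin algebras are not prime.}

\begin{thm}\label{thm:not-prime}
For every chain $\bq=(q_0,\ldots,q_m)$, the algebra $A(\bq)$ is not prime.
\end{thm}

\begin{proof}
Put $\mu=\rk A(\bq)>1$, and write $1-q_m=s/d$ in lowest terms. Since $\frac12<s/d<1$, we have $s>1$. Choose a prime $p>\mu+1$ with $p\equiv1\pmod s$, and put $q=s/(dp)$. Then
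$$
\frac{1-q_m}q=p\qquad\text{and}\qquad\frac{1-1/p}q=\frac{d(p-1)}s
$$
are integers. By Corollary~\ref{cor:moves}(i),
$$
A(\bq,q)\otimes T_{p-1}\sim A(\bq)\otimes A(\tfrac1p,q).
$$
So $A(\bq)$ divides the product on the left.

It does not divide $A(\bq,q)$. Indeed, the ratio of their ranks is $dp/s-1$, which is not an integer because $s>1$ is prime to $dp$. It does not divide $T_{p-1}$ either, since $T_{p-1}$ is derived irreducible of rank $p-1>\mu>1$.
\end{proof}

\begin{cor}\label{cor:Dynkin}
The path algebra of a Dynkin quiver with at least two vertices is not prime.
\end{cor}

\begin{proof}
The derived equivalence class does not depend on the orientation. The path algebras of types $A_n$ $(n\geq2)$, $D_n$ $(n\geq4)$ and $E_7$ are derived equivalent to $T_n$, $N(n,n-1)$ and $N(7,3)$ respectively \cite{HappelSeidel}. By Proposition~\ref{prop:short}, these come from chains: take $(p,a)=(n-1,2)$ and $(3,3)$ in the last two cases. So Theorem~\ref{thm:not-prime} applies.

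The path algebras of types $E_6$ and $E_8$ are derived equivalent to $T_2\otimes T_3$ and $T_2\otimes T_4$ \cite{Ladkani}. Each divides the corresponding product, but has too large a rank to divide either factor.
\end{proof}

\appendix
\section{Chains with at most two vertices.}\label{app}

The exceptional collection used below is the two-variable case of the one in \cite{AT}. We give the calculation in full, since we need the precise action of the Serre functor.

\begin{proof}[Proof of Proposition~\ref{prop:short}]
For (i), the category $\MF(z^p)$ is the stable category of graded $\bC[z]/(z^p)$-modules, which is $\Db(\operatorname{mod}T_{p-1})$. The Coxeter transformation $-S$ is diagonalizable, and its eigenvalues are the $p$-th roots of unity other than $1$. Both assertions follow.

For (ii), the polynomial is $w=z^py+y^a=yg$, where $g=z^p+y^{a-1}$. The ring $R=\bC[y,z]/(w)$ is graded by the character group $G$ of $\Gamma_w$. This group is generated by the degrees $\vec y,\vec z,\vec c$ of $y,z,w$, subject to
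$$
p\vec z+\vec y=a\vec y=\vec c.
$$
The element $\vec c$ has infinite order, and $G/\bZ\vec c$ is cyclic of order $ap$, generated by $\vec z$.

The category $\MF(w)$ is the idempotent completion of the $G$-graded singularity category of $R$. The twist $(\vec c)$ is isomorphic to $[2]$. Let $Y=R/(y)=\bC[z]$, and put $n=ap-p+1$.

\medskip\noindent\textbf{Morphisms.}
The module $Y$ corresponds to the factorization $w=y\cdot g$. Since $y$ and $g$ are coprime, its endomorphism complex has even cohomology $\bC[y,z]/(y,g)=\bC[z]/(z^p)$ and no odd cohomology. Thus, for $h\in G$,
\begin{equation}\label{eq:Hom}
\Hom(Y,Y(h))=\bigl(\bC[z]/(z^p)\bigr)_h,\qquad\Hom(Y,Y(h)[1])=0.
\end{equation}
Suppose that $|j|\leq ap-p$ and $\Hom(Y,Y(j\vec z)[2r])\neq0$. Then $j\vec z+r\vec c=i\vec z$ for some $0\leq i<p$. Hence $ap$ divides $j-i$. Since $|j-i|<ap$, this forces $j=i$ and $r=0$.

It follows that $Y,Y(\vec z),\ldots,Y((n-1)\vec z)$ is a strong exceptional collection. Its morphisms are generated by multiplication by $z$, subject to $z^p=0$. So its endomorphism algebra is $N(n,p)$.

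\medskip\noindent\textbf{Generation.}
Let $\mathcal T$ be the thick subcategory generated by this collection. The exact sequence
\begin{equation}\label{eq:ses}
0\to Y(-\vec z)\to Y\to\bC\to0
\end{equation}
shows that $\bC(j\vec z)\in\mathcal T$ for $1\leq j\leq ap-p$.

The module $R/(z)=\bC[y]/(y^a)$ is perfect, so it vanishes in $\MF(w)$. Since $-\vec y=p\vec z-\vec c$, the composition factors of its twist by $j\vec z$ are, up to even shifts,
\begin{equation}\label{eq:factors}
\bC(j\vec z),\quad\bC((j+p)\vec z),\quad\ldots,\quad\bC((j+(a-1)p)\vec z).
\end{equation}
For $1\leq j\leq p$, all but the last of these lie in $\mathcal T$, so the last does too. Hence $\mathcal T$ contains $\bC(j\vec z)$ for $1\leq j\leq ap$, and therefore every twist of $\bC$. So $\mathcal T=\MF(w)$, and $A(\frac1p,q)\sim N(n,p)$.

\medskip\noindent\textbf{Traces.}
Let $t$ be the action of the twist $(\vec z)$ on the Grothendieck group. The classes $t^j[Y]$, for $0\leq j<n$, form a basis. By \eqref{eq:ses} and \eqref{eq:factors}, the class $[Y]$ is annihilated by
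$$
(t-1)\left(1+t^p+\cdots+t^{(a-1)p}\right).
$$
This polynomial is monic of degree $n$, so it is the characteristic polynomial of $t$. Its roots are simple. They are $1$ and those $ap$-th roots of unity which are not $p$-th roots of unity.

The ring $\bC[z]/(z^p)$ has the same dimension in degrees $h$ and $(p-1)\vec z-h$. By \eqref{eq:Hom}, we get $\chi(x,x')=\chi(x',t^{p-1}x)$ whenever $x$ and $x'$ are classes of twists of $Y$. Hence $S=t^{p-1}$.

Now $ap$ divides $k(p-1)$ exactly when $kq\in\bZ$. In that case $p\mid k$ and $S^k=\id$. Summing over the eigenvalues gives
$$
\tau(k)=\begin{cases}
1&\text{if }p\nmid k,\\
1-p&\text{if }p\mid k\text{ and }kq\notin\bZ,\\
1-p+ap&\text{if }kq\in\bZ.
\end{cases}
$$
Since $1-p+ap=(1-p)(1-1/q)$, this equals $\theta_{1/p}(k)\theta_q(k)$.
\end{proof}

\begin{thebibliography}{BFK19}

\bibitem[AT20]{AT}
D.~Aramaki and A.~Takahashi, \emph{Maximally-graded matrix factorizations for an invertible polynomial of chain type}, Adv. Math. \textbf{373} (2020), 107320.

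\bibitem[BFK14]{BFKII}
M.~Ballard, D.~Favero and L.~Katzarkov, \emph{A category of kernels for equivariant factorizations, II: further implications}, J. Math. Pures Appl. \textbf{102} (2014), 702--757.

\bibitem[BFK19]{BFK}
M.~Ballard, D.~Favero and L.~Katzarkov, \emph{Variation of geometric invariant theory quotients and derived categories}, J. Reine Angew. Math. \textbf{746} (2019), 235--303.

\bibitem[FK19]{FK}
D.~Favero and T.~L.~Kelly, \emph{Derived categories of BHK mirrors}, Adv. Math. \textbf{352} (2019), 943--980.

\bibitem[FKK23]{FKK}
D.~Favero, D.~Kaplan and T.~L.~Kelly, \emph{Exceptional collections for mirrors of invertible polynomials}, Math. Z. \textbf{304} (2023), Paper No.~32.

\bibitem[HaSe10]{HappelSeidel}
D.~Happel and U.~Seidel, \emph{Piecewise hereditary Nakayama algebras}, Algebr. Represent. Theory \textbf{13} (2010), 693--704.

\bibitem[HL15]{HL}
D.~Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. \textbf{28} (2015), 871--912.

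\bibitem[HO23]{HO}
Y.~Hirano and G.~Ouchi, \emph{Derived factorization categories of non-Thom--Sebastiani-type sums of potentials}, Proc. Lond. Math. Soc. \textbf{126} (2023), 1--75.

\bibitem[Hor87]{Horst}
C.~Horst, \emph{A cancellation theorem for Artinian local algebras}, Math. Ann. \textbf{276} (1987), 657--662.

\bibitem[HS20]{HS}
M.~Habermann and J.~Smith, \emph{Homological Berglund--H\"ubsch mirror symmetry for curve singularities}, J. Symplectic Geom. \textbf{18} (2020), 1515--1574.

\bibitem[Kel94]{Keller}
B.~Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. \textbf{27} (1994), 63--102.

\bibitem[Lad13]{Ladkani}
S.~Ladkani, \emph{On derived equivalences of lines, rectangles and triangles}, J. Lond. Math. Soc. \textbf{87} (2013), 157--176.

\bibitem[MO70]{MO}
J.~Milnor and P.~Orlik, \emph{Isolated singularities defined by weighted homogeneous polynomials}, Topology \textbf{9} (1970), 385--393.

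\bibitem[N\"us99]{Nusken}
M.~N\"usken, \emph{Unique tensor factorization of algebras}, Math. Ann. \textbf{315} (1999), 341--362.

\bibitem[Orl04]{Orlov}
D.~Orlov, \emph{Triangulated categories of singularities and D-branes in Landau--Ginzburg models}, Proc. Steklov Inst. Math. \textbf{246} (2004), 227--248.

\bibitem[Ric91]{Rickard}
J.~Rickard, \emph{Derived equivalences as derived functors}, J. Lond. Math. Soc. \textbf{43} (1991), 37--48.

\bibitem[Sak26]{Sakurai}
T.~Sakurai, \emph{Tensor factorization of local algebras}, arXiv:2609.38323.

\bibitem[Seg11]{Segal}
E.~Segal, \emph{Equivalences between GIT quotients of Landau--Ginzburg B-models}, Comm. Math. Phys. \textbf{304} (2011), 411--432.

\bibitem[Shi77]{Shioda}
T.~Shioda, \emph{Some remarks on Abelian varieties}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{24} (1977), 11--21.

\end{thebibliography}

\end{document}
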